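\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\m}{\mathbf m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bs}{\boldsymbol}

\begin{document}
\title{Optimal tests for shifts between two convex regression curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider testing whether two convex regression functions agree up to a horizontal and a vertical shift, when the errors are dependent and non-stationary. Dette, Dhar and Wu proposed a test for smooth curves whose local alternatives tend to zero more slowly than $n^{-1/8}$. We construct a statistic with a standard normal null limit that requires only bounded convex curves and detects all alternatives at $L^2$-distance of larger order than $n^{-31/70}$. A matching lower bound shows that this is the minimax rate. We also determine the minimax rate for convex curves of every H\"older order $\beta$. It equals $n^{-31/70}$ up to $\beta=15/8$ and changes its form at $\beta=15/8$ and at $\beta=2$. The test adapts to the effective number of linear pieces of the curves, and a modification detects the local alternatives of Dette, Dhar and Wu arbitrarily close to the rate $n^{-1/2}$.
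\end{abstract}

\section{Introduction}\label{sec1}

Two samples often follow curves that have the same shape but are displaced against each other. Before aligning and pooling them, one wants to check that the displacement is the only difference. In the model
\begin{equation}\label{model}
Y_{i,s}=m_s(i/n_s)+e_{i,s},\qquad i=1,\dots,n_s,\quad s=1,2,
\end{equation}
with sample sizes of the same order $n$, this leads to the hypothesis
\begin{equation}\label{H0}
H_0:\quad m_1(t)=m_2(t+c)+d\quad\text{for some constants } c,d,
\end{equation}
where equality is required wherever both sides are defined.

Estimation of the shifts is well studied [see, for example, \citet{HM90} and \citet{GLM07}]. \citet{CD15} test for a shift between periodic curves in Gaussian white noise. In that model, \citet{C12} shows that the minimax separation rate over Sobolev balls of order $\beta$ lies between $n^{-2\beta/(4\beta+1)}$ and $(n/\sqrt{\log n})^{-2\beta/(4\beta+1)}$. \citet{DGL13} compare smooth monotone curves without a shift.

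The work closest to ours is \citet{DDW19}. These authors treat convex curves with Lipschitz second derivatives and locally stationary errors, and they compare estimates of $((m_1')^{-1})'$ and $((m_2')^{-1})'$. Their main result (Theorem 3.2) is a central limit theorem, which shows that local alternatives of order $(nb^{9/2})^{-1/2}$ are detected, where $b$ is a bandwidth. Their Assumption 3.4 forces $nb^6\to0$, so this order exceeds $n^{-1/8}$. \citet{DW20} extend the approach to monotone quantile curves and to dependent samples.

Our first contribution is a different statistic, which is asymptotically standard normal under \eqref{H0} uniformly over bounded convex curves. It needs no smoothness, no strict convexity, no local stationarity and no estimate of a long-run variance. The two samples may be correlated, and the sign of $c$ may be unknown.

Our second contribution is the exact order of the smallest detectable $L^2$-distance from $H_0$. For convex curves of H\"older order $\beta$, where $\beta=0$ stands for boundedness alone, this order is
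\begin{equation}\label{rate}
r_n(\beta)=\begin{cases}
n^{-31/70}, & 0\le\beta\le 15/8,\\
n^{-(\beta+2)/(2\beta+5)}, & 15/8\le\beta\le2,\\
n^{-2\beta/(4\beta+1)}, & \beta\ge2 .
\end{cases}
\end{equation}
For the smoothness assumed by \citet{DDW19} we obtain $r_n(3)=n^{-6/13}$. The last line of \eqref{rate} is the classical rate of signal detection [see \citet{IS03}], so for convex curves the unknown shift costs no logarithm. We know of no earlier appearance of the first two lines. The rate $n^{-31/70}$ is slower than the rate $n^{-4/9}$ for bounded second derivatives. It is faster than the rate $n^{-7/16}$ of \citet{LS99} for a signal with two derivatives in the $L^1$ sense, which is the regularity of a difference of convex Lipschitz functions.

The exponent has the following explanation. The data resolve a convex curve into at most about $K=n^{1/5}$ intervals, on each of which it looks affine. They do not reveal where the curvature lies within such an interval. Cutting each interval into $M$ pieces leaves a squared approximation error of order $KM^{-3}/n$, while a quadratic statistic on $KM$ pieces fluctuates at the order $\sqrt{KM}/n$. The two terms balance at $M=K^{1/7}$, and then both equal $K^{4/7}/n=n^{-31/35}$.

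Several ingredients come from earlier work. Studentizing a cross product of two subsamples follows \citet{KR24}. Partitions learned from the data were used for comparing shape-restricted distributions by \citet{DDSVV13}, and \citet{DKN15} showed that structured two-sample problems can have rates of their own. Our partition compares scales in the spirit of \citet{LMS97}, and our estimate of the shift uses a continuous version of the contrast of \citet{AT63}.

Section \ref{sec2} constructs the tests. Section \ref{sec3} states their asymptotic properties and the lower bound. Apart from Lemma \ref{lem1}, on which the method rests, all results are proved in Section \ref{sec4}.

\section{Methodology}\label{sec2}

Put $n=\max(n_1,n_2)$. The shift $c$ in \eqref{H0} ranges over a fixed compact interval $\mathcal C\subset(-1,1)$ containing $0$, for example $[-c_1,c_1]$, $[0,c_1]$ or $\{0\}$. Some such restriction is needed, because the overlap $O_c=[0,1]\cap[-c,1-c]$ shrinks to a point as $|c|\to1$. For a pair $\mathbf f=(f_1,f_2)$ of functions on $[0,1]$ write
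\[
\Delta_c\mathbf f(t)=f_1(t)-f_2(t+c),\qquad t\in O_c .
\]
The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ on the domain of the functions involved. The distance of $\m=(m_1,m_2)$ from the null hypothesis is
\[
\varrho(\m)=\inf_{c\in\mathcal C,\ d\in\mathbb R}\|\Delta_c\m-d\| .
\]

Fix $L>0$ and let $\F_0$ be the set of pairs of continuous convex functions on $[0,1]$ with $|m_s|\le L$. Each such function has total variation at most $4L$. For $\beta>0$ and $p=\lceil\beta\rceil-1$, let $\F_\beta\subset\F_0$ consist of the pairs whose derivatives up to order $p$ are bounded by $L$ and satisfy $|m_s^{(p)}(t)-m_s^{(p)}(t')|\le L|t-t'|^{\beta-p}$. Concave curves are handled by a change of sign.

With $O_c=[u,v]$, define
\[
W_c(t)=\Big(\frac{(t-u)(v-t)}{v-u}\Big)^{1/2},\qquad w_c=-W_c',\qquad \Psi(c)=\int_{O_c}w_c\,\Delta_c\m .
\]
Then $\int w_c=0$, and for every interval $J\subset O_c$,
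\begin{equation}\label{w}
|w_c(t)|\le\min(t-u,v-t)^{-1/2},\qquad \int_J|w_c|\le4|J|^{1/2}.
\end{equation}
Under $H_0$, the single linear functional $\Psi(c)$ measures the misalignment at $c$ and shows its direction.

\begin{lemma}\label{lem1}
Let $\m\in\F_0$ satisfy $H_0$ with shift $c_0\in\mathcal C$, and let $c\in\mathcal C$. Then $\Psi(c)\ge0$ if $c\le c_0$, and $\Psi(c)\le0$ if $c\ge c_0$. Moreover,
\[
\inf_d\|\Delta_c\m-d\|\le|\Psi(c)|\le32L|c-c_0|^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $d_0$ be the vertical shift. Put $G=m_2$ on $[0,1]$ and $G=m_1(\cdot-c_0)-d_0$ on $[c_0,1+c_0]$. The two definitions agree on an interval of positive length. Hence $G$ is convex, its total variation is at most $8L$, and
\[
f(t):=\Delta_c\m(t)=G(t+c_0)-G(t+c)+d_0,\qquad t\in O_c.
\]
If $c\le c_0$, then $f$ is nondecreasing. Denoting its mean over $O_c$ by $\bar f$, we have
\[
f(t)-\bar f=\int_{O_c}\Big(\mathbf 1\{t\ge x\}-\frac{v-x}{v-u}\Big)df(x).
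\]
As a function of $t$, the integrand has norm $W_c(x)$. Minkowski's inequality and integration by parts give $\|f-\bar f\|\le\int W_c\,df=\Psi(c)$. If $c\ge c_0$, apply the same argument to $-f$. Finally, $|f(t)-d_0|$ is at most the variation of $G$ between $t+c_0$ and $t+c$, so the upper bound follows from Fubini's theorem and \eqref{w}.
\end{proof}

\subsection{Subsamples and the estimate of the shift}\label{sec21}

Choose an integer $q$, a threshold $\lambda>0$, and negative powers of two $\delta$ and $h_0$ such that
\begin{equation}\label{tune}
\log n\ll q,\qquad q^2\ll n\delta\ll n\lambda^2\ll h_0^{-1/2}=O(\log^3n),
\end{equation}
where $x\ll y$ means $x/y\to0$. For example, $q$, $n\delta$, $n\lambda^2$ and $1/h_0$ may grow like the powers $1.1$, $2.4$, $2.7$ and $6$ of $\log n$.

For $r=1,\dots,4$ consider the blocks of indices
\[
B_k^r=\{8q(k-1)+(2r-1)q+j:\ j=1,\dots,q\}.
\]
Each block is preceded by $q$ unused indices. For $k\le k_s=\lfloor n_s/(8q)\rfloor$, let $\bar Y^r_{k,s}$ be the mean of the $Y_{i,s}$ over $i\in B^r_k$, plus an independent $\mathcal N(0,n^{-2})$ variable. This small randomization serves only in Proposition \ref{decouple}.

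Define the cells $J_{k,s}=(8q(k-1)/n_s,\,8qk/n_s]$, with the first and last extended so that they cover $[0,1]$. Let $Z_s^r$ be the step function equal to $\bar Y^r_{k,s}$ on $J_{k,s}$, and call $\mathbf Z^r=(Z_1^r,Z_2^r)$ the $r$th subsample.

The estimate $\hat c$ is found by binary search in the grid $\mathcal C\cap\delta\Z$. At the median $c$ of the remaining candidates (the lower one in case of a tie) compute
\[
\hat\Psi(c)=\int_{O_c}w_c\,\Delta_c\mathbf Z^1 .
\]
If $|\hat\Psi(c)|\le\lambda$, stop. If $\hat\Psi(c)>\lambda$, keep the candidates above $c$, and if $\hat\Psi(c)<-\lambda$, keep those below $c$. The search also ends when no candidate is left. We let $\hat c$ be the last point examined.

\subsection{A partition adapted to the curvature}\label{sec22}

Call a dyadic interval $A=[j2^{-l},(j+1)2^{-l})$ \emph{admissible} if $2\le j\le2^l-3$. The halves of an admissible interval are admissible. The maximal admissible intervals are called \emph{roots}. There are at most four roots of each length, and those of length at least $\delta$ tile $[2\delta,1-2\delta)$. For admissible $A$ put
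\[
\gamma_A(f)=\Big(\frac n{|A|}\Big)^{1/2}\int_A\big\{f(t+|A|)-2f(t)+f(t-|A|)\big\}\,dt .
\]

Fix $s\in\{1,2\}$ and write $\hat\gamma_A=\gamma_A(Z_s^1)$. An admissible interval $I$ with $|I|\ge\delta$ is \emph{terminal} if $|I|=\delta$ or if
\begin{equation}\label{terminal}
\hat\gamma_A\,|I|\le|A|\quad\text{for some admissible }A\supseteq I .
\end{equation}
Halve the roots of length at least $\delta$ until all intervals are terminal. Let $\mathcal Q_s$ be the resulting family and $N_s$ its cardinality, and let $M_s$ be the smallest power of two with $M_s\ge N_s^{1/7}$. Cut each $I\in\mathcal Q_s$ into pieces of length $\max(|I|/M_s,\delta)$, and cut the two remaining boundary intervals into pieces of length $\delta$. The endpoints of all pieces form a set $\mathcal K_s\subset\delta\Z$.

\subsection{The test statistic}\label{sec23}

Given a degree $p$ and a set of knots $\mathcal K$, let $\mathcal V$ be the space of functions on $O_{\hat c}$ that have integral zero and are polynomials of degree at most $p$ between consecutive knots. Continuity is not required. We use two choices.
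\begin{description}
\item[Test I] (convexity only). Here $p=1$ and $\mathcal K=\mathcal K_1\cup(\mathcal K_2-\hat c)\cup h_0\Z$.
\item[Test II] (a given $\beta>15/8$). Here $p=\lceil\beta\rceil-1$ and $\mathcal K=h\Z$, where $h$ is a power of two of the order $n^{-2/(2\beta+5)}$ if $\beta\le2$, and of the order $n^{-2/(4\beta+1)}$ if $\beta>2$.
\end{description}
Let $P$ be the orthogonal projection onto $\mathcal V$ and put $\hat\phi=P\Delta_{\hat c}\mathbf Z^2$.

For an integrable function $\phi$ on $O_c$, extended by zero, define
\[
\ba_k(\phi)=\Big(\int_{J_{k,1}}\phi(t)\,dt,\ -\int_{J_{k,2}}\phi(t-c)\,dt\Big)^\top .
\]
Write $\bar{\mathbf Y}_k^r=(\bar Y^r_{k,1},\bar Y^r_{k,2})^\top$. In both vectors the $s$th coordinate is set to zero if $k>k_s$. Then $\int\phi\,\Delta_c\mathbf Z^r=\sum_k\ba_k(\phi)^\top\bar{\mathbf Y}^r_k$. With $c=\hat c$, our statistic is
\begin{equation}\label{T}
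T_n=\frac{\sum_k\ba_k(\hat\phi)^\top(\bar{\mathbf Y}^3_k+\bar{\mathbf Y}^4_k)}
{\big[\sum_k\{\ba_k(\hat\phi)^\top(\bar{\mathbf Y}^3_k-\bar{\mathbf Y}^4_k)\}^2\big]^{1/2}},
\end{equation}
and $T_n=0$ if the denominator vanishes. We reject $H_0$ if $T_n$ exceeds the standard normal quantile $z_{1-\alpha}$.

\section{Asymptotic properties}\label{sec3}

\subsection{Assumptions on the errors}

Dependence is measured as in \citet{W05}.

\begin{assumption}\label{A}
The ratio $n_1/n_2$ is bounded away from $0$ and $\infty$. For $i\le n$, the vector $\mathbf e_i=(e_{i,1},e_{i,2})^\top$ has the form $\mathbf G_{n,i}(\epsilon_i,\epsilon_{i-1},\dots)$, where the $\epsilon_i$ are independent and identically distributed and the $\mathbf G_{n,i}$ are measurable. There are constants $C_0,\nu>0$ and $\chi\in(0,1)$ such that the following holds for large $n$.
\begin{itemize}
\item[(a)] The $\mathbf e_i$ are centred with finite fourth moments, and $\|\mathbf e_i-\mathbf e_i^{(j)}\|_4\le C_0\chi^j$ for all $j\ge0$. Here $\mathbf e_i^{(j)}$ arises on replacing $\epsilon_{i-j}$ by an independent copy, and $\|X\|_4=(\E|X|^4)^{1/4}$.
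\item[(b)] For every set $B$ of $q$ consecutive indices, the eigenvalues of $\operatorname{Cov}(\sum_{i\in B}\mathbf e_i)$ are at least $\nu q$.
\end{itemize}
\end{assumption}

\citet{DDW19} use locally stationary errors in the sense of \citet{ZW09}, with the same moment and dependence conditions and with a diagonal, uniformly positive long-run covariance matrix. Such errors satisfy Assumption \ref{A}, because $q^{-1}\operatorname{Cov}(\sum_B\mathbf e_i)$ approaches the local long-run covariance matrix uniformly. We do not need this matrix to be diagonal, or even to exist.

\subsection{Level and power}

\begin{theorem}\label{level}
Under Assumption \ref{A} and \eqref{tune}, both tests satisfy
\[
\sup_{\m}\ \sup_{x\in\mathbb R}\,\big|\PP_\m(T_n\le x)-\Phi(x)\big|\to0,
\]
where $\m$ ranges over all pairs in $\F_0$ that satisfy $H_0$, and $\Phi$ is the standard normal distribution function.
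\end{theorem}

The power of Test I depends on the effective number of linear pieces of the curves, which we define by
\[
K_n(\m)=\sum_{s=1}^2\#\{A\text{ admissible}:\ \gamma_A(m_s)>1\}.
\]

\begin{lemma}\label{Kbound}
There is a constant $C$, depending only on $L$, such that $K_n(\m)\le Cn^{1/5}$ for all $\m\in\F_0$. If both curves are piecewise linear with at most $k$ pieces, then $K_n(\m)\le Ck\log n$.
\end{lemma}

\begin{theorem}\label{power}
Suppose that Assumption \ref{A} and \eqref{tune} hold, and let $\m=\m_n$ be any sequence in $\F_0$. Then $\PP_\m(T_n>z_{1-\alpha})\to1$ in each of the following cases.
\begin{itemize}
\item[(a)] Test I is used and
\[
\frac{n\varrho^2(\m)}{K_n(\m)^{4/7}+\log^3n}\to\infty .
\]
In particular, it suffices that $n^{31/70}\varrho(\m)\to\infty$.
\item[(b)] Test II is used, $\m\in\F_\beta$ with $\beta>15/8$, and $\varrho(\m)/r_n(\beta)\to\infty$.
\end{itemize}
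\end{theorem}

Since the sequence is arbitrary, the statement is uniform over the alternatives. The next result shows that no test does better.

\begin{theorem}\label{lower}
Let all errors be independent and standard normal, and let $n_1/n_2$ be bounded away from $0$ and $\infty$. Let $(\mathcal G_n,r_n)$ be one of the following:
\begin{itemize}
\item[(a)] $\mathcal G_n=\F_\beta$ and $r_n=r_n(\beta)$, for some $\beta\ge0$;
\item[(b)] $\mathcal G_n=\{\m\in\F_0:K_n(\m)\le\kappa_n\}$ and $r_n=\kappa_n^{2/7}n^{-1/2}$, where $\kappa_n\to\infty$ and $\kappa_n\le n^{1/5}$.
\end{itemize}
If $\rho_n=o(r_n)$, then every sequence of possibly randomized tests $\psi_n$ satisfies
\[
\inf_{\m\in\mathcal G_n,\ \varrho(\m)\ge\rho_n}\E_\m\psi_n\ \le\ \sup_{\m\in\mathcal G_n\text{ satisfying }H_0}\E_\m\psi_n+o(1).
\]
This remains true if the supremum is restricted to any given shift $c_0\in\mathcal C$.
\end{theorem}

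Thus \eqref{rate} is the minimax separation rate for every $\beta\ge0$. Test I does not use $L$, $\beta$ or $\kappa_n$. It is rate optimal simultaneously for all $\beta\le15/8$, and for all classes in (b) with $\kappa_n\ge\log^6n$. For piecewise linear curves with a bounded number of pieces, it detects distances of larger order than $n^{-1/2}\log^{3/2}n$.

\subsection{Local alternatives in a fixed direction}

The local alternatives of \citet{DDW19} have the form $u_1'-u_2'=\rho_ng+o(\rho_n)$, where $u_s=(m_s')^{-1}$ and $g$ is continuous. If $g\not\equiv0$ and the curvatures are bounded away from $0$ and $\infty$, they satisfy the following condition, after $\rho_n$ is multiplied by a constant.

\begin{assumption}\label{B}
The curves are twice continuously differentiable, with $\Lambda^{-1}\le m_s''\le\Lambda$ for a constant $\Lambda$. There is a fixed interval $[y_0,y_1]$ of positive length, contained in the ranges of $m_1'$ and $m_2'$, on which $|u_1'-u_2'|\ge\rho_n$, where $0<\rho_n\le1$.
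\end{assumption}

We add a second statistic that is negligible under $H_0$, as in the power enhancement of \citet{FLY15}. For a function $f$ on $O_c$ let $\|f\|_*=\sup|\int_If-\int_{I'}f|$, the supremum being over intervals $I,I'\subset O_c$ of equal length. Put $S_n=\sqrt n\inf_{c\in\mathcal C}\|\Delta_c\mathbf Z^1\|_*$.

\begin{theorem}\label{local}
Suppose that Assumption \ref{A} and \eqref{tune} hold, and let $\omega_n\to\infty$ be arbitrary. Reject $H_0$ if $T_n>z_{1-\alpha}$ or $S_n>\omega_n$. The rejection probability tends to $\alpha$ uniformly over the null pairs in $\F_0$, and Theorem \ref{power} remains valid. In addition, the rejection probability tends to one along every sequence in $\F_0$ that satisfies Assumption \ref{B} with $\sqrt n\rho_n/\omega_n\to\infty$.
\end{theorem}

The order $n^{-1/2}$ cannot be improved. For Gaussian errors, the pair $m_1(t)=(1+\rho)t^2/2$, $m_2(t)=t^2/2$ has Kullback--Leibler divergence $O(n\rho^2)$ from the null pair with $\rho=0$.

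\begin{remark}
Our results concern rates. We do not determine the exact separation constants, and Test II requires knowledge of $\beta$. The subsampling scheme and the conditions \eqref{tune} were chosen to keep the proofs short, and we make no claim about their performance in small samples.
\end{remark}

\section{Appendix: Proofs}\label{sec4}

We argue along an arbitrary sequence $\m=\m_n\in\F_0$, which gives the asserted uniformity. Constants $C$ may change from line to line. They depend only on $L$, $\mathcal C$, $\beta$ and the constants in the assumptions. We write $x\asymp y$ if $C^{-1}y\le x\le Cy$, and ``with high probability'' means with probability tending to one. Note that $|O_c|\ge C^{-1}$ for $c\in\mathcal C$, and that $|J_{k,s}|\asymp q/n$.

\subsection{Preliminaries}

Let $\bar m^r_{k,s}$ be the mean of $m_s(i/n_s)$ over $i\in B_k^r$.

\begin{proposition}\label{decouple}
There are independent centred vectors $\bs\eta_k^r=(\eta^r_{k,1},\eta^r_{k,2})^\top$ with $\E|\bs\eta_k^r|^4\le Cq^{-2}$, whose covariance matrices have eigenvalues $\asymp q^{-1}$, such that the laws of the arrays $(\bar Y^r_{k,s})$ and $(\bar m^r_{k,s}+\eta^r_{k,s})$ have total variation distance $o(1)$.
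\end{proposition}

\begin{proof}
Write $\mathbf e_i=\sum_{j\ge0}\mathbf d_{i,j}$, where
\[
\mathbf d_{i,j}=\E[\mathbf e_i\mid\epsilon_{i-j},\dots,\epsilon_i]-\E[\mathbf e_i\mid\epsilon_{i-j+1},\dots,\epsilon_i]
=\E[\mathbf e_i-\mathbf e_i^{(j)}\mid\epsilon_{i-j},\dots,\epsilon_i].
\]
Then $\|\mathbf d_{i,j}\|_4\le C_0\chi^j$. For fixed $j$ these vectors are martingale differences in reverse order of $i$. Burkholder's inequality therefore gives $\|\sum_{i\in B_k^r}\mathbf d_{i,j}\|_4\le Cq^{1/2}\chi^j$.

Let $\bs\eta_k^r$ be the mean of $\sum_{j\le q}\mathbf d_{i,j}$ over $i\in B^r_k$, plus the Gaussian randomization. Apart from the randomization, it depends only on the innovations in $B_k^r$ and in the preceding gap, so these vectors are independent. The moment bound follows by summing over $j$. The omitted terms with $j>q$ have $L^4$-norm at most $C\chi^q$, so the eigenvalue bound follows from Assumption \ref{A}(b).

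Given all $\epsilon_i$, both arrays are Gaussian with covariance matrix $n^{-2}$ times the identity. The Euclidean distance between their means has expectation at most $Cn^{1/2}\chi^q$. Hence the total variation distance is at most $Cn^{3/2}\chi^q$, which tends to zero because $q\gg\log n$.
\end{proof}

All our statistics are functions of the $\bar Y^r_{k,s}$, so from now on we assume $\bar Y^r_{k,s}=\bar m^r_{k,s}+\eta^r_{k,s}$. The four subsamples are then independent, and
\[
\mathbf Z^r=\m+\mathbf b^r+\bs\xi^r ,
\]
where $\xi_s^r=\eta^r_{k,s}$ on $J_{k,s}$ and $\mathbf b^r$ is deterministic. If $o_{k,s}$ is the oscillation of $m_s$ on $J_{k,s}$, then
\begin{equation}\label{bias}
|b_s^r|\le o_{k,s}\ \text{ on }J_{k,s},\qquad \sum_ko_{k,s}\le4L,\qquad \int|b_s^r|+\|b_s^r\|^2\le Cq/n .
\end{equation}
By the Cauchy--Schwarz and Rosenthal inequalities, every fixed $\phi\in L^2$ satisfies
\begin{equation}\label{noise}
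\sum_k|\ba_k(\phi)|^2\le C\frac qn\|\phi\|^2,\qquad \E\langle\phi,\xi^r_s\rangle^4\le\frac{C\|\phi\|^4}{n^2}.
\end{equation}

\begin{lemma}\label{spread}
Let $c\in\mathcal C\cap\delta\Z$, and let $\phi$ be a function on $O_c$ that is a polynomial of degree at most $p$ between consecutive points of $\delta\Z$. For large $n$,
\[
\sum_k|\ba_k(\phi)|^2\asymp\frac qn\|\phi\|^2,\qquad \max_k|\ba_k(\phi)|^2\le C\frac{q^2}{n^2\delta}\|\phi\|^2 .
\]
\end{lemma}

\begin{proof}
On each grid interval $I$, the squared supremum and the squared total variation of $\phi$ are at most $C\delta^{-1}\int_I\phi^2$. This gives the second claim. Since the cells are shorter than $\delta$, it also shows that the squared oscillations of $\phi$ on the cells $J_{k,1}$ sum to at most $C\|\phi\|^2/\delta$. Let $\bar\phi$ be the function obtained by averaging $\phi$ over each of these cells. Then
\[
\|\phi\|^2-\|\bar\phi\|^2=\|\phi-\bar\phi\|^2\le C\frac{q}{n\delta}\|\phi\|^2=o(\|\phi\|^2).
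\]
The squares of the first coordinates of the $\ba_k(\phi)$ sum to at least $(8q/n)\|\bar\phi\|^2$. Together with \eqref{noise}, this proves the first claim.
\end{proof}

\begin{lemma}\label{shift}
Under $H_0$, we have $\inf_d\|\Delta_{\hat c}\m-d\|\le2\lambda$ with high probability.
\end{lemma}

\begin{proof}
Fix $c\in\mathcal C$. By \eqref{w} and \eqref{bias}, the bias of $\hat\Psi(c)$ is at most $C(q/n)^{1/2}$. Moreover, $\sum_k|\ba_k(w_c)|^2\le C(q/n)\log n$. To see this, use the second bound in \eqref{w} for the boundedly many cells within distance $q/n$ of an endpoint. For the other cells, use the Cauchy--Schwarz inequality and the first bound. Hence $\E(\hat\Psi(c)-\Psi(c))^2\le Cq/n$.

Let $c^*$ be a grid point closest to the true shift $c_0$, so that $|c^*-c_0|\le\delta$. An error-free binary search for $c^*$ visits a deterministic set of at most $C\log n$ points. By Chebyshev's inequality, $|\hat\Psi-\Psi|\le\lambda/2$ at all of them, except with probability $Cq\log n/(n\lambda^2)=o(1)$. We work on this event.

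At a visited point $c<c^*$ we have $c\le c_0$, so $\hat\Psi(c)\ge-\lambda/2$ by Lemma \ref{lem1}. Our search thus either stops or moves towards $c^*$. The case $c>c^*$ is symmetric. At $c^*$ the search stops, since $|\Psi(c^*)|\le32L\delta^{1/2}\le\lambda/2$ for large $n$. It therefore ends at a point with $|\Psi(\hat c)|\le3\lambda/2$, and Lemma \ref{lem1} gives the claim.
\end{proof}

\subsection{Properties of the partition}

Let $m$ be one of the two curves and let $\mu$ be its second derivative, a nonnegative measure on $(0,1)$. Write $3A$ for the open interval that has the same centre as $A$ and three times its length. Integrating the identity
\[
m(t+x)-2m(t)+m(t-x)=\int(x-|t-t'|)_+\,\mu(dt')
\]
over $t\in A$, with $x=|A|$, gives
\begin{equation}\label{gamma}
\tfrac12\sqrt n\,|A|^{3/2}\mu(A)\le\gamma_A(m)\le\sqrt n\,|A|^{3/2}\mu(3A).
\end{equation}
Subtracting from $m$ its right tangent at the left endpoint of an interval $I$ shows that
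\begin{equation}\label{affine}
\inf_{g\text{ affine}}\int_I(m-g)^2\le|I|^3\mu(I)^2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{Kbound}]
Let $R$ be a root. The interval $3R$ has distance at least $|R|$ from $\{0,1\}$. The slopes of $m$ on it are therefore bounded by $2L/|R|$, and $\mu(3R)\le4L/|R|$.

Consider the $2^j$ dyadic subintervals $A$ of $R$ with length $2^{-j}|R|$. By \eqref{gamma}, their values $\gamma_A(m)$ sum to at most $x2^{-3j/2}$, where $x=12L(n|R|)^{1/2}$. So the number of dyadic $A\subset R$ with $\gamma_A(m)>1$ is at most
\[
\sum_{j\ge0}\min(2^j,x2^{-3j/2})\le Cx^{2/5}\le C(n|R|)^{1/5}.
\]
There are at most four roots of each length, and summing over them gives the first claim.

For the second claim, note that $\gamma_A(m)\le4L(n|A|)^{1/2}$. Thus only $C\log n$ lengths contribute. For each length, at most $3k$ of the intervals $3A$ contain a kink, and $\gamma_A(m)=0$ for all others.
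\end{proof}

The next proposition is the key to the upper bound. Its approximation error can be much smaller than the error with which $m_s$ can be estimated.

\begin{proposition}\label{partition}
Put $\bar K=K_n(\m)+\log n$, and let $\Pi_s$ be the orthogonal projection onto the functions that are affine between consecutive points of $\mathcal K_s$. Then
\[
\#\mathcal K_s=O_p(\bar K^{8/7}),\qquad n\|m_s-\Pi_sm_s\|^2=O_p(\bar K^{4/7}+n\delta).
\]
\end{proposition}

\begin{proof}
We drop the index $s$ and write $\gamma_A=\gamma_A(m)$ and $\zeta_A=\hat\gamma_A-\gamma_A$. All intervals in this proof have length at least $\delta$. We have $\gamma_A(f)=\sqrt n\langle f,\psi_A\rangle$ for a function $\psi_A$ with $\|\psi_A\|^2=6$ and $|\psi_A|\le2\delta^{-1/2}$. By \eqref{bias}, $|\gamma_A(b^1)|\le Cq(n\delta)^{-1/2}=o(1)$. Together with \eqref{noise}, this gives
\begin{equation}\label{zeta}
\E\zeta_A^4\le C .
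\end{equation}

\emph{The number of knots.} Halve the roots until every interval $A$ satisfies $\gamma_A\le1$ or $|A|=\delta$. This yields a deterministic partition $\mathcal O$ of $[2\delta,1-2\delta)$ with at most $C\bar K$ members. At most $\#\mathcal O$ intervals of $\mathcal Q$ contain a member of $\mathcal O$.

Any other $I\in\mathcal Q$ is strictly contained in some $A\in\mathcal O$, and then $\gamma_A\le1$. The parent of $I$ is contained in $A$ and is not terminal, so $2|I|\hat\gamma_A>|A|$. Hence $A$ contains at most $2|\hat\gamma_A|\le2+2|\zeta_A|$ such intervals. By \eqref{zeta}, $\E N\le C\bar K$. Since $M<2N^{1/7}$, we obtain $\#\mathcal K\le NM+5=O_p(\bar K^{8/7})$.

\emph{The approximation error.} On the pieces of length $\delta$, approximate $m$ by constants. As $m$ has variation at most $4L$, their total contribution to $\|m-\Pi m\|^2$ is at most $16L^2\delta$.

All other pieces come from intervals $I\in\mathcal Q$ with $|I|>M\delta$. By \eqref{affine}, the pieces of such an $I$ contribute at most $M^{-3}|I|^3\mu(I)^2$. For each such $I$ choose an interval $A(I)$ as in \eqref{terminal}, and let $\mathcal A$ be the set of chosen intervals. Then $\#\mathcal A\le N$. Put $\hat\gamma_A^+=\max(1,\hat\gamma_A)$. The intervals $I$ with $A(I)=A$ are disjoint subsets of $A$, each of length at most $|A|/\hat\gamma_A^+$. Therefore \eqref{gamma} gives
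\[
n\sum_{I:\,A(I)=A}|I|^3\mu(I)^2\le\frac{n|A|^3\mu(A)^2}{(\hat\gamma_A^+)^3}
\le4\Big(\frac{\gamma_A}{\hat\gamma_A^+}\Big)^2\le8\big(1+\zeta_A^2\,\mathbf 1\{\gamma_A>1\}\big).
\]
The last step uses that $\gamma_A/\hat\gamma_A^+$ is at most $1+|\zeta_A|$ in general, and at most $1$ if $\gamma_A\le1$. Summing over $\mathcal A$, and using the Cauchy--Schwarz inequality and $M\ge N^{1/7}$, we obtain
\[
n\|m-\Pi m\|^2\le Cn\delta+8N^{4/7}+8N^{1/14}\Big(\sum_{A:\,\gamma_A>1}\zeta_A^4\Big)^{1/2}.
\]
The last sum runs over a deterministic set of at most $\bar K$ intervals, so it is $O_p(\bar K)$ by \eqref{zeta}. Since $N=O_p(\bar K)$ and $\frac1{14}+\frac12=\frac47$, the claim follows.
\end{proof}

\subsection{Proofs of Theorems \ref{level} and \ref{power}}

For both tests and large $n$, the knot set is determined by the first subsample and satisfies $h_0\Z\subset\mathcal K\subset\delta\Z$. Write $\Delta=\Delta_{\hat c}$, and put
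\[
D=\dim\mathcal V,\qquad G=\sqrt n\,P\Delta\m,\qquad y=\|G\| .
\]
Then $D\ge C^{-1}h_0^{-1}$, and \eqref{tune} gives
\begin{equation}\label{floor}
q+n\lambda^2=o(\sqrt D).
\end{equation}

\paragraph{Step 1: the third and fourth subsamples.}
Condition on the first two subsamples and suppose that $\hat\phi\ne0$. Write $\ba_k=\ba_k(\hat\phi)$ and $X_k^\pm=\ba_k^\top(\bs\eta_k^3\pm\bs\eta_k^4)$. By independence, $X_k^+$ and $X_k^-$ have the same variance. Let $v^2$ be the sum of these variances over $k$. Proposition \ref{decouple} and Lemma \ref{spread} give
\[
v^2\asymp\frac{\|\hat\phi\|^2}n,\qquad
\frac1{v^4}\sum_k\E(X_k^\pm)^4\le C\,\frac{\max_k|\ba_k|^2}{\sum_k|\ba_k|^2}\le\frac{Cq}{n\delta}\to0 .
\]
Hence $\sum_kX_k^+/v$ is asymptotically standard normal by Lyapunov's theorem, and $\sum_k(X_k^-)^2/v^2\to1$ in probability. Both statements hold uniformly in the conditioning variables.

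The regression functions contribute the terms $\ba_k^\top(\bar\m_k^3-\bar\m_k^4)$ to the denominator of \eqref{T}. By \eqref{bias} and Lemma \ref{spread}, the sum of their squares is at most
\[
\max_k|\ba_k|^2\sum_{k,s}o_{k,s}^2\le Cv^2\frac{q^2}{n\delta}=o(v^2).
\]
The numerator of \eqref{T} has conditional mean $\langle\hat\phi,\Delta(2\m+\mathbf b^3+\mathbf b^4)\rangle$. Since $\hat\phi\in\mathcal V$, this equals $n^{-1/2}\langle\hat\phi,2G+R'\rangle$, where $R'=\sqrt nP\Delta(\mathbf b^3+\mathbf b^4)$. Thus
\begin{equation}\label{expansion}
T_n=\Big(\theta_n+\frac1v\sum_kX_k^+\Big)(1+o_p(1)),\qquad
\theta_n=\Gamma_n\frac{\langle\hat\phi,2G+R'\rangle}{\|\hat\phi\|},
\end{equation}
where $\Gamma_n=\|\hat\phi\|/(\sqrt n\,v)\asymp1$.

\paragraph{Step 2: the second subsample.}
Now condition on the first subsample only. We have $\sqrt n\,\hat\phi=G+R+\Xi$, with $R=\sqrt nP\Delta\mathbf b^2$ and $\Xi=\sqrt nP\Delta\bs\xi^2$. By \eqref{bias}, $\|R\|+\|R'\|\le C\sqrt q$. By \eqref{noise}, $\langle\Xi,2G+R'\rangle=O_p(y+\sqrt q)$. Consequently,
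\begin{equation}\label{numerator}
\langle\sqrt n\,\hat\phi,2G+R'\rangle=2y^2+O_p(y\sqrt q+q).
\end{equation}

Let $\phi_1,\dots,\phi_D$ be an orthonormal basis of $\mathcal V$. Then
\[
\|\Xi\|^2=n\sum_{j=1}^D\Big(\sum_k\ba_k(\phi_j)^\top\bs\eta_k^2\Big)^2 .
\]
By Lemma \ref{spread}, its mean is $\asymp D$. It is a quadratic form in the independent vectors $\bs\eta^2_k$. The matrix of this form has rank at most $D$, and operator norm at most $Cq$ by \eqref{noise}. Its squared Frobenius norm is thus at most $Cq^2D$. As $\E|\bs\eta_k^2|^4\le Cq^{-2}$, the variance of $\|\Xi\|^2$ is at most $CD$. Hence, using \eqref{floor}, with high probability
\begin{equation}\label{denominator}
C^{-1}\sqrt D-y\le\sqrt n\,\|\hat\phi\|\le C\sqrt D+y .
\end{equation}

\paragraph{Step 3: the null hypothesis.}
The projection $P$ annihilates constants. By Lemma \ref{shift} and \eqref{floor}, $y^2\le4n\lambda^2=o(\sqrt D)$ with high probability. So \eqref{numerator} is $o_p(\sqrt D)$, while $\sqrt n\|\hat\phi\|\ge C^{-1}\sqrt D$ with high probability by \eqref{denominator}. Thus $\theta_n\to0$ in probability, and \eqref{expansion} proves Theorem \ref{level}.

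\paragraph{Step 4: alternatives.}
Suppose that
\begin{equation}\label{goal}
y^2/\sqrt D\to\infty\quad\text{in probability}.
\end{equation}
Then $y^2/q\to\infty$ by \eqref{floor}. With high probability, \eqref{numerator} is at least $y^2$, so that $\hat\phi\neq0$ and
\[
\theta_n\ge C^{-1}\frac{y^2}{y+\sqrt D}.
\]
The right-hand side tends to infinity in probability, and hence so does $T_n$.

It remains to verify \eqref{goal}. Let $\tau$ be the distance of $\Delta\m$ from the span of $\mathcal V$ and the constants. Since $\hat c\in\mathcal C$, Pythagoras' theorem gives
\[
y^2\ge n\varrho^2(\m)-n\tau^2 .
\]
For Test I, the function $\Delta(\Pi_1m_1,\Pi_2m_2)$ belongs to this span. Thus $\tau\le\sum_s\|m_s-\Pi_sm_s\|$. Also $D\le C(\#\mathcal K_1+\#\mathcal K_2+h_0^{-1})$. Proposition \ref{partition} and \eqref{tune} yield
\[
n\tau^2+\sqrt D=O_p\big(K_n(\m)^{4/7}+\log^3n\big).
\]
This proves part (a) of Theorem \ref{power}. Its last sentence follows from Lemma \ref{Kbound}.

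For Test II we have $D\le C/h$. If $\beta\le2$, each of the measures $m_s''$ has total mass at most $2L$, and it gives mass at most $Lh^{\beta-1}$ to an interval of length $h$. So \eqref{affine} yields $\tau^2\le Ch^{\beta+2}$. If $\beta>2$, Taylor's formula yields $\tau^2\le Ch^{2\beta}$. In both cases the choice of $h$ gives $n\tau^2+\sqrt D\le Cnr_n^2(\beta)$, which proves part (b). \qed

\subsection{Proof of Theorem \ref{lower}}

We use the method of mixtures [see \citet{IS03}]. The null pair is also random, and it places its curvature at hidden locations. At these locations a large perturbation is compatible with convexity.

\paragraph{Step 1: construction.}
Fix $c_0\in\mathcal C$ and let $[t_0,t_0+\ell_0]$ be the middle half of $O_{c_0}$. Let $k,M\ge1$ be integers and let $0<b\le aM$, all depending on $n$. Put
\[
\ell=\ell_0/k,\qquad h=\ell/M,\qquad t_j=t_0+j\ell,\qquad \vartheta=nb^2h^5 .
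\]
We assume that
\begin{equation}\label{cond}
k\to\infty,\qquad nh\ge1,\qquad \vartheta\le1,\qquad\text{and either }M=1\text{ or }na^2\ell^5\le1 .
\end{equation}

For $u=1,\dots,M$ let $x_u=(u-\frac12)/M$. Define $G_u$ on $[0,1]$ by $G_u(0)=G_u'(0)=0$ and
\[
G_u''(x)=M\,\mathbf 1\{u-1\le Mx<u\}-1-12(x_u-\tfrac12)(x-\tfrac12).
\]
The right-hand side is orthogonal to affine functions, so $G_u(1)=G_u'(1)=0$, and we extend $G_u$ by zero. The affine term is bounded by $4$, and $|G_u|,|G_u'|\le5$. If $M=1$, then $G_1=0$.

Fix a nonzero $C^\infty$ function $\varphi$ with support in $(0,1)$, $\int\varphi=0$ and $|\varphi''|\le1$. Let $U_1,\dots,U_k$ be uniform on $\{1,\dots,M\}$ and let $\sigma_1,\dots,\sigma_k$ be uniform signs, all independent. Define
\[
F(t)=3at^2+a\ell^2\sum_{j=1}^kG_{U_j}\Big(\frac{t-t_{j-1}}\ell\Big),\qquad
f(t)=bh^2\sum_{j=1}^k\sigma_j\varphi\Big(\frac{t-t_{j-1}}h-U_j+1\Big).
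\]
The null pair is $(F,F(\cdot-c_0))$ and the alternative pair is $(F+f,F(\cdot-c_0))$.

We have $F''\ge2a$ almost everywhere, and $F''\ge aM\ge|f''|$ on the support of $f$. So all curves are convex. The curves and their first derivatives are bounded by $Ca$, and for every interval $J\subset[0,1]$,
\begin{equation}\label{mass}
\int_Jm_s''\le Ca\min(M|J|,\ |J|+\ell).
\end{equation}

\paragraph{Step 2: separation.}
We claim that, for large $n$, every alternative pair satisfies
\begin{equation}\label{sep}
\varrho^2(\m)\ge\tfrac14\|f\|^2=\tfrac14\|\varphi\|^2k\vartheta/n .
\end{equation}
Let $c\in\mathcal C$. Then $\Delta_c\m=H_c+f$, where $H_c(t)=F(t)-F(t+c-c_0)$. The function $H_c$ is monotone, with $|H_c'|\ge2a|c-c_0|$ and $|H_c|\le Ca|c-c_0|$. Hence there is a constant $C_1$ such that $\|H_c-d\|\ge a|c-c_0|/C_1$ for all $d$.

If $a|c-c_0|\ge2C_1\|f\|$, the triangle inequality gives $\|\Delta_c\m-d\|\ge\|f\|$. Otherwise $|c-c_0|\le C\|f\|/a\le Ck^{1/2}\ell^{5/2}\to0$, so $O_c$ contains the support of $f$. Moreover, $H_c$ then has total variation at most $C\|f\|$. Each bump of $f$ has integral zero and $L^1$-norm at most $bh^3$. Therefore
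\[
|\langle H_c-d,f\rangle|\le Cbh^3\|f\|\le C(h/k)^{1/2}\|f\|^2\le\tfrac12\|f\|^2 .
\]
So $\langle\Delta_c\m-d,f\rangle\ge\|f\|^2/2$, and \eqref{sep} follows from the Cauchy--Schwarz inequality.

\paragraph{Step 3: closeness of the mixtures.}
Let the $j$th group consist of the $Y_{i,1}$ with $i/n_1\in[t_{j-1},t_j)$ and the $Y_{i,2}$ with $i/n_2-c_0\in[t_{j-1},t_j)$. Under both mixtures the groups are independent. The observations outside the groups are independent of them and have the same law under both mixtures.

Subtract the known quadratic term. Given $U_j=u$ and $\sigma_j=\sigma$, the $j$th group is then Gaussian with identity covariance matrix. Its mean is a vector $g_u$ under the null and $g_u+\sigma f_u$ under the alternative. The vector $g_u$ has at most $Cn\ell$ entries, each bounded by $5a\ell^2$. The vector $f_u$ has at most $Cnh$ nonzero entries, each bounded by $bh^2$. By \eqref{cond},
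\begin{equation}\label{inner}
|g_u|^2\le C,\qquad |f_u\cdot f_{u'}|\le C\vartheta\,\mathbf 1\{u=u'\},\qquad (f_u\cdot g_v)^2\le C\vartheta/M .
\end{equation}

Let $p_x$ be the density of $\mathcal N(x,I)$. The two mixture densities of the group are $\bar p=M^{-1}\sum_up_{g_u}$ and $\bar q=M^{-1}\sum_u\E_\sigma p_{g_u+\sigma f_u}$. Jensen's inequality gives $1/\bar p\le M^{-1}\sum_v1/p_{g_v}$. Using $\int p_xp_{x'}/p_g=\exp\{(x-g)\cdot(x'-g)\}$ and averaging over the signs, we find
\[
\int\frac{(\bar q-\bar p)^2}{\bar p}\le\frac1{M^3}\sum_{u,u',v}e^{(g_u-g_v)\cdot(g_{u'}-g_v)}\,Q_{u,u',v},
\]
where, with $x=f_u\cdot(g_{u'}-g_v)$, $x'=f_{u'}\cdot(g_u-g_v)$ and $z=f_u\cdot f_{u'}$,
\[
Q_{u,u',v}=(\cosh x-1)(\cosh x'-1)+\cosh x\cosh x'(\cosh z-1)+\sinh x\sinh x'\sinh z .
\]
By \eqref{inner}, $|Q_{u,u',v}|\le C\vartheta^2(M^{-2}+\mathbf 1\{u=u'\})$. So the $\chi^2$-divergence of each group is at most $C\vartheta^2/M$. The total variation distance between the two mixtures is therefore at most
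\begin{equation}\label{TV}
\big\{\exp(Ck\vartheta^2/M)-1\big\}^{1/2}.
\end{equation}

\paragraph{Step 4: choice of the parameters.}
Fix a small $\varepsilon>0$ and a large $R$. In the three cases below, the constants do not depend on $R$, and \eqref{cond} holds for large $n$.

\emph{Part (b).} Take $k=\lceil\varepsilon\kappa_n\rceil$, $a=k^{5/2}n^{-1/2}$, $M=\lceil Rk^{1/7}\rceil$ and $b=aM$. Then $na^2\ell^5=\ell_0^5\le1$ and $\vartheta=\ell_0^5M^{-3}$. Hence
\[
k\vartheta^2/M\le R^{-7},\qquad k\vartheta/n\asymp R^{-3}k^{4/7}/n .
\]
By \eqref{gamma} and \eqref{mass}, $\gamma_A(m_s)\le C\{(k|A|)^{5/2}+(k|A|)^{3/2}\}$. This is at most $1$ unless $|A|\ge C^{-1}/k$. Thus $K_n(\m)\le Ck$, with $C$ independent of $\varepsilon$. Since also $a\le(2\varepsilon)^{5/2}$, all pairs lie in $\mathcal G_n$ if $\varepsilon$ is small.

\emph{Part (a) with $15/8\le\beta\le2$.} Put $H=Rn^{2/(2\beta+5)}$. Take $k=\lceil H^{\beta-1}\rceil$, $M=\lceil H^{2-\beta}\rceil$, $a=\varepsilon$ and $b=aM$. The inequality $\beta\ge15/8$ gives $k^5\ge n$, and hence $na^2\ell^5\le1$. We have $\vartheta\asymp\varepsilon^2nH^{-2\beta-1}$, so
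\[
k\vartheta^2/M\le CR^{-2\beta-5},\qquad k\vartheta/n\asymp\varepsilon^2H^{-\beta-2}=\varepsilon^2R^{-\beta-2}r_n^2(\beta).
\]
Moreover, $M\le2h^{\beta-2}$. Use the first bound in \eqref{mass} for $|J|\le h$, and the second one, with $\ell=Mh$, for $|J|>h$. This gives $\int_Jm_s''\le C\varepsilon|J|^{\beta-1}$, so all pairs lie in $\F_\beta$ if $\varepsilon$ is small. The case $\beta<15/8$ follows because $\F_{15/8}\subset\F_\beta$.

\emph{Part (a) with $\beta>2$.} Here the construction reduces to the classical one. Take $M=1$, $k=\lceil Rn^{2/(4\beta+1)}\rceil$, $a=\varepsilon$ and $b=\varepsilon k^{2-\beta}$. Then $F$ is quadratic, and $f$ has H\"older norm of order $\beta$ at most $C\varepsilon$. So all pairs lie in $\F_\beta$ if $\varepsilon$ is small. Also $\vartheta\asymp\varepsilon^2nk^{-2\beta-1}$, so
\[
k\vartheta^2\le CR^{-4\beta-1},\qquad k\vartheta/n\asymp\varepsilon^2R^{-2\beta}r_n^2(\beta).
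\]

In each case, \eqref{sep} shows that for fixed $R$ all alternative pairs eventually satisfy $\varrho(\m)\ge\rho_n$. The average rejection probabilities of $\psi_n$ under the two mixtures differ by at most \eqref{TV}, which is at most $\{\exp(C/R)-1\}^{1/2}$. Letting first $n\to\infty$ and then $R\to\infty$ completes the proof. \qed

\subsection{Proof of Theorem \ref{local}}

Kolmogorov's maximal inequality and \eqref{bias} give $\sup_x|\int_0^x(Z_s^1-m_s)|=O_p(n^{-1/2})$. Hence
\[
S_n=\sqrt n\inf_{c\in\mathcal C}\|\Delta_c\m\|_*+O_p(1).
\]
Under $H_0$ the infimum is zero, so $\PP(S_n>\omega_n)\to0$ and the level is unchanged. Enlarging the rejection region cannot reduce the power.

For the last claim, it suffices to find for every $c\in\mathcal C$ an interval in $O_c$, of length at least $C^{-1}$, on which $(\Delta_c\m)'$ has constant sign and modulus at least $\rho_n/C$. Comparing the integrals over the two halves of this interval then gives $\|\Delta_c\m\|_*\ge\rho_n/C$.

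Let $y_*=(y_0+y_1)/2$, $t_*=u_1(y_*)$, $c_*=u_2(y_*)-u_1(y_*)$ and $\varepsilon=(y_1-y_0)/(4\Lambda)$. Both $t_*$ and $t_*+c_*$ lie in $[2\varepsilon,1-2\varepsilon]$.

Suppose first that $|c-c_*|\le\varepsilon$. Then $[t_*-\varepsilon,t_*+\varepsilon]\subset O_c$, and $m_1'$ maps this interval into $[y_0,y_1]$. For $t=u_1(y)$ in this interval,
\[
(\Delta_c\m)'(t)=m_2'(u_2(y))-m_2'(u_1(y)+c).
\]
This has the sign of $u_2(y)-u_1(y)-c$, and its modulus is at least $|u_2(y)-u_1(y)-c|/\Lambda$. The function $u_2-u_1$ is monotone on $[y_0,y_1]$, with slope at least $\rho_n$ in modulus. So, on one side of $y_*$, the difference $u_2-u_1-c$ has constant sign and modulus at least $\rho_n|y-y_*|$. The points on the corresponding side of $t_*$ with $\varepsilon/2\le|t-t_*|\le\varepsilon$ form the required interval.

Now suppose that $|c-c_*|>\varepsilon$. The segment between $t_*$ and $t_*+c_*-c$ meets both $[0,1]$ and $[-c,1-c]$. It therefore meets their intersection $O_c$, say at $t$. The numbers $m_1'(t)-y_*$ and $m_2'(t+c)-y_*$ have opposite signs, so
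\[
|(\Delta_c\m)'(t)|\ge\frac{|t-t_*|+|t+c-t_*-c_*|}{\Lambda}>\frac\varepsilon\Lambda .
\]
Since $(\Delta_c\m)'$ is Lipschitz with constant $\Lambda$ and $|O_c|\ge C^{-1}$, the required interval exists in this case too. \qed

\end{document}
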